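\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Vscr}{\mathcal V}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Pscr}{\mathcal P}
\newcommand{\Bscr}{\mathcal B}
\newcommand{\Nscr}{\mathcal N}
\newcommand{\Mscr}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
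\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Tilting bundles on Hilbert schemes of quivers]{Parking functions, polytopes and tilting bundles on noncommutative Hilbert schemes of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the quivers all of whose noncommutative Hilbert schemes carry a tautological tilting bundle: every strongly connected component must be symmetric or an oriented cycle. For these quivers we construct such bundles, in any characteristic, from the regular lattice points of a polytope, and we match these points equivariantly with regular parking functions. For an arbitrary quiver we show that the bundles indexed by parking functions still generate the derived category.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Combinatorial results}\label{sec:comb}
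Lunts, \v{S}penko and Van den Bergh \cite{LSV} attach a zonotope to the quiver with one vertex and $m$ loops. They give an equivariant bijection between its lattice points and parking functions, and they show that its regular lattice points yield a tilting bundle on the noncommutative Hilbert scheme. In this paper we find the exact class of quivers for which tilting bundles of this kind exist. We begin with the combinatorics.

Let $Q$ be a finite quiver with vertex set $I$ and $a_{ij}$ arrows from $i$ to $j$. Fix a dimension vector $d\in\NN^I$ and a framing $f\in\NN^I$. The group $S_d=\prod_iS_{d_i}$ acts on
\[
\Omega=\{(i,a)\mid i\in I,\ 1\le a\le d_i\}.
\]
Let $\Gamma$ be the directed graph on $\Omega\sqcup\{0\}$ with $a_{ij}$ edges $(i,a)\to(j,b)$ for $(i,a)\ne(j,b)$, and $f_j$ edges $0\to(j,b)$. An edge $\epsilon:u\to v$ has \emph{weight} $\beta_\epsilon=e_v-e_u\in\ZZ^\Omega$, where $e_0=0$. We assume that all $d_i$ are positive and that every vertex of $\Gamma$ can be reached from $0$. Nothing is lost: vertices with $d_i=0$ may be deleted, and without the second condition the Hilbert scheme below is empty.

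For $S\subset\Omega$, let $\partial S$ be the set of edges entering $S$ from outside, and let $\partial_vS$ consist of those which end at $v$. We write $x(S)=\sum_{v\in S}x_v$. Following \cite{PS}, a \emph{parking function} is an $x\in\NN^\Omega$ such that every non-empty $S$ contains a $v$ with $x_v<|\partial_vS|$. The parking functions represent the cokernel of the Laplacian
\[
\Lambda:\ZZ^\Omega\to\ZZ^\Omega,\qquad(\Lambda z)_v=\sum_{u\to v}(z_v-z_u)\qquad(z_0=0),
\]
see Lemma \ref{lem:parking}. A point is \emph{regular} if its stabilizer in $S_d$ is trivial.

\begin{definition}
The quiver $Q$ is \emph{good} if each of its strongly connected components is symmetric ($a_{ij}=a_{ji}$) or an oriented cycle.
\end{definition}

Full subquivers of good quivers are good. Number the components $I_1,\dots,I_q$ so that no arrow goes from a later component to an earlier one, and write $\Omega=\bigsqcup_l\Omega_l$ accordingly. Let $\Gamma_l$ be the graph attached to the full subquiver on $I_l$ with the framing
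\[
F_j=f_j+\sum_{i\in I_1\cup\dots\cup I_{l-1}}a_{ij}d_i\qquad(j\in I_l).
\]
For $S\subset\Omega_l$ the sets $\partial S$ in $\Gamma$ and in $\Gamma_l$ are naturally identified. For good $Q$ we define an $S_d$-invariant polytope $\Delta=\prod_l\Delta_l\subset\RR^\Omega$ as follows.

If $I_l$ is symmetric, let $E_l$ consist of the edges of $\Gamma_l$ starting at $0$ and of one edge from each pair of opposite edges. Using the weights of $\Gamma_l$, put
\[
\Delta_l=\tau_l+\sum_{\epsilon\in E_l}\left[-\tfrac12,\tfrac12\right]\beta_\epsilon .
\]
Here $\tau_l\in\RR^{\Omega_l}$ is $S_d$-invariant and \emph{admissible}, meaning that $\tau_l(S)+|\partial S|/2\notin\ZZ$ for all non-empty $S\subset\Omega_l$. An irrational multiple of $(1,\dots,1)$ will do.

Otherwise $I_l=\ZZ/s$ with $s\ge3$ and arrows $i-1\to i$. Put $N_i=F_i+d_{i-1}$ and
\[
\Delta_l=\Bigl\{x\Bigm|0\le x_{i,a}\le N_i-1,\quad\sum_i\max_ax_{i,a}\le\sum_i(N_i-1)-1\Bigr\}.
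\]

\begin{proposition}[see \S\ref{sec:bij}]\label{prop:bij}
Let $Q$ be good. Every regular lattice point of $\Delta$ is congruent modulo $\Lambda\ZZ^\Omega$ to a unique parking function. This defines an $S_d$-equivariant bijection between the regular lattice points of $\Delta$ and the regular parking functions. If all components are symmetric, the word ``regular'' may be omitted.
\end{proposition}

For the $m$-loop quiver with $d=n$ and $f=1$ we have $\Lambda\ZZ^n=(mn+1)\ZZ^n+\ZZ(1,\dots,1)$. The polytope $\Delta$ is then the zonotope of \cite{LSV}, with the parameter shifted by $1/2$, and we recover \cite[Proposition 1.3]{LSV}.

\subsection{Noncommutative Hilbert schemes}
Let $k$ be an algebraically closed field, and put $V_i=k^{d_i}$,
\[
G=\prod_i\GL(V_i),\qquad R=\bigoplus_{i\to j}\Hom(V_i,V_j),\qquad W=R\oplus\bigoplus_iV_i^{\oplus f_i}.
\]
Let $W^s\subset W$ be the locus where the framing vectors generate the representation. The \emph{noncommutative Hilbert scheme} $H=H(Q,d,f)=W^s/G$ is smooth, and projective over $\Spec k[R]^G$ \cite{ER}. A finite dimensional $G$-module $M$ gives a vector bundle $M_H$ on $H$. We call such bundles \emph{tautological}, and write $\Vscr_i=(V_i)_H$. A vector bundle is \emph{tilting} if it generates $D^b(H)$ and has no higher self-extensions. Our main result is the following.

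\begin{theorem}[see \S\ref{sec:converse}]\label{thm:main}
Let $k=\CC$. The scheme $H(Q,d,f)$ has a tautological tilting bundle for all $d$ and $f$ if and only if $Q$ is good.
\end{theorem}

The existence statement is explicit and holds in every characteristic. Identify $\ZZ^\Omega$ with the weight lattice of $G$. Call $x$ \emph{strictly dominant} if $x_{i,1}>\dots>x_{i,d_i}$ for all $i$, and put $\rho_{i,a}=d_i-a$. For such $x$, let $L[x]$, $\nabla[x]$ and $T[x]$ be the simple, the induced and the indecomposable tilting $G$-module with highest weight $x-\rho$. In characteristic zero the three coincide. Let $\Delta^+$ be the set of strictly dominant lattice points of $\Delta$.

\begin{theorem}[see \S\ref{sec:tilting}]\label{thm:tilting}
If $Q$ is good, then $\Tscr=\bigoplus_{x\in\Delta^+}T[x]_H$ is a tilting bundle on $H$.
\end{theorem}

Engel and Reineke \cite[\S\S6--7]{ER} decompose $H$ into affine cells, indexed by the multipartitions described in \eqref{eq:ER} below. These are the weights $x-\rho$ for $x$ a strictly dominant parking function. So Proposition \ref{prop:bij} matches the summands $T[x]_H$ with the cells. For generation alone, parking functions suffice whatever the quiver.

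\begin{theorem}[see \S\ref{sec:gen}]\label{thm:gen}
For any $Q$, the bundles $\nabla[x]_H$, where $x$ runs through the strictly dominant parking functions, generate $D^b(H)$.
\end{theorem}

As in \cite[Proposition 1.9]{LSV}, sorting the summands by their central weight gives a decomposition.

\begin{corollary}[see \S\ref{sec:sod}]\label{cor:sod}
Let $Q$ be good, let $T_c$ be the sum of the $T[x]$ with $x\in\Delta^+$ and $x(\Omega)=c$, and put $A_c=(\End(T_c)\otimes k[R])^G$. There is a $k[R]^G$-linear semi-orthogonal decomposition
$D^b(H)=\langle\dots,D^b(A_c),D^b(A_{c+1}),\dots\rangle$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} concerns tautological bundles only. We do not decide whether every $H(Q,d,f)$ has a tilting bundle of some other kind. Remark \ref{rem:example} shows that one can exist when no tautological one does.
\end{remark}

\subsubsection*{Related work}
In characteristic zero two cases of Theorem \ref{thm:tilting} were known. Craw \cite{Craw} treated acyclic quivers. For symmetric quivers the result follows from the window theorem of Halpern-Leistner and Sam \cite{HLS} by the argument of \cite{LSV}, and P\u{a}durariu and Toda \cite{PT} give finer semi-orthogonal decompositions in that setting. Tilting bundles on Grassmannians in arbitrary characteristic were constructed in \cite{BLV}. The bijection between the lattice points of a generically translated graphic zonotope and the cokernel of the Laplacian is essentially in \cite{OS}. Theorem \ref{thm:gen} is a categorical counterpart of the tautological basis of $H^*(H)$ due to Franzen and Mozgovoy \cite{FM}.

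To our knowledge the following are new: the converse in Theorem \ref{thm:main}; Theorem \ref{thm:tilting} for oriented cycles, for general good quivers, and in positive characteristic already for loop quivers; and Theorem \ref{thm:gen} for general $Q$. In \S\ref{sec:tilting} we adapt Teleman's weight argument \cite{Teleman} and the Koszul reduction of \cite{SVdB,HLS}. Bounding collections of line bundles by forbidden differences, as in \S\ref{sec:toric}, is an idea from \cite{BH,Efimov}.

\section{The structure of $\Delta$}
The \emph{type} of $S\subset\Omega$ is the vector $g$ with $g_i=|\{a\mid(i,a)\in S\}|$. We call $S$ \emph{initial} if it consists of the $(i,a)$ with $a\le g_i$, and \emph{final} if it consists of those with $a>d_i-g_i$. For a set $J$ of edges we put $\beta_J=\sum_{\epsilon\in J}\beta_\epsilon$.

\subsection{Parking functions}
If $z\in\ZZ^\Omega$ has a positive maximum, attained exactly on $S$, then
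\begin{equation}\label{eq:max}
(\Lambda z)_v\ge|\partial_vS|\qquad(v\in S).
\end{equation}

\begin{lemma}\label{lem:parking}
The parking functions form a system of representatives for $\ZZ^\Omega/\Lambda\ZZ^\Omega$.
\end{lemma}
\begin{proof}
Their number is $\det\Lambda>0$ by \cite[Theorem 2.1]{PS}. Suppose that two of them satisfy $x-y=\Lambda z$ with $z\ne0$. After swapping them if necessary, $\max z>0$. Then \eqref{eq:max} gives $x_v\ge|\partial_vS|$ for all $v\in S$, a contradiction.
\end{proof}

\subsection{Symmetric components}
In this subsection $Q$ is symmetric and connected, and we drop the index $l$. Exactly $|\partial S|$ edges of $E$ join $S$ to its complement. By admissibility, every lattice point $x\in\Delta$ therefore satisfies
\begin{equation}\label{eq:strict}
|x(S)-\tau(S)|<|\partial S|/2\qquad(S\ne\emptyset).
\end{equation}

\begin{lemma}\label{lem:descent}
There is a convex $S_d$-invariant function $\varphi:\RR^\Omega\to\RR_{\ge0}$, with bounded sublevel sets and zero set $\Delta$, which has the following property. For each $x\notin\Delta$ there are a non-empty $S\subset\Omega$ and a sign $\sigma$ such that
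\[
\varphi(x-\sigma\beta_J)<\varphi(x)\qquad\text{for all }\emptyset\ne J\subset\partial S.
\]
If $x$ is strictly dominant, then $S$ is initial when $\sigma=1$ and final when $\sigma=-1$.
\end{lemma}
\begin{proof}
The $\beta_\epsilon$ span $\RR^\Omega$. Put $\psi(c)=\max(|c|-\frac12,0)^2$ and
\[
\varphi(x)=\min\Bigl\{\sum_{\epsilon\in E}\psi(c_\epsilon)\Bigm|x-\tau=\sum_{\epsilon\in E}c_\epsilon\beta_\epsilon\Bigr\}.
\]
Only the last two assertions need proof. Let $c$ be a minimizer for $x\notin\Delta$. There is a Lagrange multiplier $p\in\RR^\Omega$ with $\psi'(c_\epsilon)=\langle p,\beta_\epsilon\rangle$ for all $\epsilon$, and $p\neq0$ as $\varphi(x)>0$. If $\max p>0$, take $\sigma=1$ and let $S$ be the set where $p$ is maximal. Otherwise take $\sigma=-1$ and let $S$ be the set where $p$ is minimal.

After reversing some edges of $E$ we may assume $\partial S\subset E$. For $\epsilon\in\partial S$ we have $\sigma\langle p,\beta_\epsilon\rangle>0$. Hence $\sigma c_\epsilon>\frac12$ and $\psi(c_\epsilon-\sigma)<\psi(c_\epsilon)$, which gives the inequality.

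By convexity of $\psi$ we have $\varphi(y)\ge\varphi(x)+\langle p,y-x\rangle$ for all $y$. Let $y$ be the image of $x$ under a transposition $(u\,v)\in S_d$. We get $(p_u-p_v)(x_u-x_v)\ge0$. So $p$ is dominant if $x$ is strictly dominant.
\end{proof}

\begin{lemma}\label{lem:sym}
The lattice points of $\Delta$ form a system of representatives for $\ZZ^\Omega/\Lambda\ZZ^\Omega$.
\end{lemma}
\begin{proof}
By symmetry, $\beta_{\partial S}=\Lambda(\sum_{v\in S}e_v)$. So by Lemma \ref{lem:descent} a point which minimizes $\varphi$ in its coset lies in $\Delta$. If $x,y\in\Delta$ are lattice points with $x-y=\Lambda z$ and $\max z>0$, then \eqref{eq:max} gives $x(S)-y(S)\ge|\partial S|$, contrary to \eqref{eq:strict}.
\end{proof}

\subsection{Cyclic components}
Now let $Q$ be an oriented cycle of length at least $3$. For $S$ of type $g$ and $v=(i,a)\in S$ we have $|\partial_vS|=N_i-g_{i-1}$.

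\begin{lemma}\label{lem:cyc}
A regular lattice point lies in $\Delta$ if and only if it is a parking function.
\end{lemma}
\begin{proof}
We may assume that $x\in\NN^\Omega$ is strictly dominant. Then $x\in\Delta$ means that $x_{i,1}\le N_i-1$ for all $i$, with strict inequality for some $i$. These are the parking conditions for the sets $\{(i,1)\}$ and $\{(i,1)\mid i\in I\}$.

Conversely, let $x\in\Delta$ and let $S\ne\emptyset$ have type $g$. Whenever $g_i>0$, the set $S$ contains some $v=(i,a)$ with $x_v\le x_{i,1}+1-g_i\le N_i-g_i$. If $g$ is not constant, choose $i$ with $g_i>g_{i-1}$. If it is constant, choose $i$ with $x_{i,1}<N_i-1$. In both cases $x_v<N_i-g_{i-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bij}}\label{sec:bij}
Let $D_l$ be the set of lattice points of $\Delta_l$ if $I_l$ is symmetric, and the set of parking functions of $\Gamma_l$ otherwise. The matrix $\Lambda$ is block triangular, and its diagonal blocks are the Laplacians of the $\Gamma_l$. By Lemmas \ref{lem:parking} and \ref{lem:sym}, $D=\prod_lD_l$ is thus an $S_d$-stable system of representatives for $\ZZ^\Omega/\Lambda\ZZ^\Omega$. So are the parking functions of $\Gamma$. The resulting bijection is equivariant and hence preserves regularity. By Lemma \ref{lem:cyc}, the regular points of $D$ are the regular lattice points of $\Delta$. \qed

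\medskip
We also need a bound for the width of $\Delta^+$.

\begin{lemma}\label{lem:width}
Let $Q$ be good and $x,y\in\Delta^+$. If $S,S'\subset\Omega_l$ are the initial and the final set of the same type $g\ne0$, then $x(S)-y(S')<|\partial S|$.
\end{lemma}
\begin{proof}
For a symmetric component this follows from \eqref{eq:strict}. For a cyclic one,
\[
x(S)-y(S')\le\sum_i\sum_{a\le g_i}\bigl((N_i-a)-(a-1)\bigr)=|\partial S|-\frac12\sum_i(g_i-g_{i-1})^2 .
\]
If $g$ is constant, the inequality is strict because $x_{i,1}<N_i-1$ for some $i$.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}
A set of bundles \emph{generates} $D^b(Y)$, for $Y$ a smooth variety, if it lies in no proper thick subcategory. Equivalently, its right orthogonal in $D_{\operatorname{Qch}}(Y)$ is zero \cite{Neeman}. In particular, generators pull back to generators along affine morphisms.

In this section $d$ and $f$ are arbitrary, and $1_i\in\NN^I$ is the $i$-th unit vector. For a multipartition $\xi\in\NN^\Omega$ we write $\Sch_\xi$ for the corresponding tensor product of Schur functors, so that $\nabla[\xi+\rho]_H=\Sch_\xi\Vscr$. It is enough to test the parking condition for $\xi+\rho$ on initial sets. Hence $\xi+\rho$ is a parking function if and only if for each $0\ne g\le d$ there is an $i$ with $g_i>0$ and
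\begin{equation}\label{eq:ER}
\xi_{i,g_i}<f_i+\sum_ja_{ji}(d_j-g_j)-(d_i-g_i).
\end{equation}
Let $\Pscr(d,f)$ be the set of these $\xi$. It is closed under passing to smaller Young diagrams. Suppose $d_i,f_i>0$, and put $\omega_i=\sum_ae_{i,a}$ and $f'=f-1_i+\sum_ja_{ij}1_j$. Then
\begin{equation}\label{eq:rec}
\Pscr(d,f-1_i)+\omega_i\subset\Pscr(d,f),\qquad\Pscr(d-1_i,f')\subset\Pscr(d,f),
\end{equation}
where in the second inclusion we append the entry $\xi_{i,d_i}=0$. The first inclusion is clear. For the second, if $g_i<d_i$ then the right-hand sides of \eqref{eq:ER} agree for the two pairs, at every vertex. If $g_i=d_i$, then \eqref{eq:ER} holds at $i$.

We now use the charts of \cite{ER}. A \emph{framed path} $p$ is a path in $Q$ together with one of the framing vectors at its starting point. If it ends at $i$, it defines a section $s_p$ of $\Vscr_i$. Let $t$ be a set of framed paths which is closed under deleting the last arrow, and of which at most $d_i$ end at each $i$. Let $t^+$ consist of the framed paths outside $t$ which have length zero or are obtained by adding an arrow to an element of $t$.

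On the open set $H_t$ where the $s_p$, $p\in t$, are linearly independent, let $\Vscr^t$ be the quotient of $\Vscr$ by their span, and let $d^t$ be its rank vector. For $E\subset t^+$, let $Y(t,E)\subset H_t$ be the locus where the $s_p$, $p\in E$, vanish in $\Vscr^t$. Let $f^{t,E}_i$ be the number of paths in $t^+\setminus E$ ending at $i$.

Normalize the $s_p$, $p\in t$, to be fixed standard basis vectors. This presents $H_t$ as the free quotient of an open subset of an affine subspace of $W$. The vectors $s_p$, $p\in t^+$, are distinct unconstrained matrix columns or framing vectors on that subspace. Therefore $Y(t,E)$ is smooth, and $Y(t,E\cup\{p\})$ is cut out of it by a regular section. If $d^t=0$, it is an affine space.

We claim that \emph{the $\Sch_\xi\Vscr^t$ with $\xi\in\Pscr(d^t,f^{t,E})$ generate $D^b(Y(t,E))$}. The theorem is the case $t=E=\emptyset$. We use induction on $(\sum_id^t_i,|t^+\setminus E|)$, ordered lexicographically, and the case $d^t=0$ is clear.

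Let $d^t\ne0$ and $Y=Y(t,E)$, and let $\Cscr$ be the thick subcategory generated by these bundles. Suppose that no path in $t^+\setminus E$ ends at a vertex with $d_i^t>0$. Then at any point of $Y$ the $s_p$, $p\in t$, span a proper subrepresentation containing the framing vectors, so $Y=\emptyset$. Otherwise choose such a path $p$, ending at $i$. Put $Z=Y(t,E\cup\{p\})$ and $U=Y\setminus Z$.

By induction, $D^b(Z)$ is generated by the $\Sch_{\xi+\omega_i}\Vscr^t|_Z$ with $\xi\in\Pscr(d^t,f^{t,E}-1_i)$, since twisting by $\det\Vscr_i^t$ is harmless. The Koszul complex of $s_p$ resolves such a sheaf on $Y$ by the bundles $\Sch_\xi\Vscr^t\otimes\bigwedge^j\Vscr_i^t$. By Pieri's rule these are filtered by $\Sch_{\xi'}\Vscr^t$ with $\xi'\le\xi+\omega_i$ entrywise. By \eqref{eq:rec} they lie in $\Cscr$. Hence $\Cscr$ contains all complexes supported on $Z$.

The scheme $U$ is closed in $Y(t\cup\{p\},E)$. By induction, $D^b(U)$ is generated by the $\Sch_\xi\Vscr^{t\cup\{p\}}$ with $\xi\in\Pscr(d^t-1_i,(f^{t,E})')$. On $U$ we have an exact sequence $0\to\Oscr\to\Vscr_i^t\to\Vscr_i^{t\cup\{p\}}\to0$. By the branching rule, $\Sch_\xi\Vscr^t$ has a filtration with one factor $\Sch_\xi\Vscr^{t\cup\{p\}}$, all other factors being of the same form for smaller diagrams. Using \eqref{eq:rec} and induction on the size of $\xi$, we see that the image of $\Cscr$ generates $D^b(U)$. As $D^b(U)$ is the quotient of $D^b(Y)$ by the complexes supported on $Z$, the claim follows.

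The two filtrations used here exist in every characteristic, because good filtrations are preserved by tensor products and by restriction to Levi subgroups \cite[II.4]{Jantzen}. \qed

\section{Proof of Theorem \ref{thm:tilting}}\label{sec:tilting}
Write $y\preceq x$ if $y$ lies in the convex hull of $S_dx$. We use the following standard facts \cite[II.4, II.6.13, II.E]{Jantzen}.
\begin{itemize}
\item[(R1)] The modules $\nabla[x]$ and $T[x]$ contain $L[x]$ once as a composition factor. Their other factors are $L[y]$ with $y\preceq x$, $y\ne x$. Their weights are $\preceq x-\rho$.
\item[(R2)] For any $x\in\ZZ^\Omega$, the composition factors of the cohomology of $\Oscr(x-\rho)$ on the flag variety of $G$ are $L[y]$ with $y\preceq x$ (strong linkage). For strictly dominant $x$ the cohomology is $\nabla[x]$, in degree $0$ (Kempf).
\item[(R3)] The module $T[x]^*\otimes T[y]\otimes k[W]$ has no higher $G$-cohomology. Indeed, it has a good filtration, by the Cauchy filtration \cite{ABW} and the tensor product theorem.
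\end{itemize}

\subsection{Vanishing}
For $S$ of type $g$, put $\eta(S)=|\partial S|-\sum_ig_i(d_i-g_i)$.

\begin{lemma}\label{lem:quant}
Let $M$ be a finite dimensional $G$-module. Assume $\mu(S)>-\eta(S)$ for all weights $\mu$ of $M$, all $l$ and all non-empty $S\subset\Omega_l$. Then $H^*(H,M_H)=H^*(G,M\otimes k[W])$.
\end{lemma}
\begin{proof}
For $w\in W\setminus W^s$, let $K(w)$ be the subrepresentation generated by the framing. Record the first component $I_l$ on which it is proper, and its codimension vector $g$ on $I_l$. This stratifies $W\setminus W^s$. We remove the strata one at a time, by increasing $l$ and then by decreasing $\sum_ig_i$, so that each is closed in what remains. It suffices to show that the $G$-equivariant local cohomology of $M\otimes\Oscr$ along each stratum $Z$ vanishes.

Let $S\subset\Omega_l$ be the initial set of type $g$. Let $\lambda$ be the cocharacter with weight $1$ on the basis vectors indexed by $S$ and weight $0$ on the others. Let $K$ be the span of the latter vectors, and $P\subset G$ its stabilizer. Then $K$ is a subrepresentation containing the framing exactly on the subspace $W^{\le0}$ of non-positive $\lambda$-weights. The quotient $W/W^{\le0}$ has weight $1$ and dimension $|\partial S|$.

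Let $Y\subset W^{\le0}$ be the open set where $K(w)$ agrees with $K$ on $I_1\cup\dots\cup I_l$. This condition involves only coordinates of weight zero, so $Y=Y^\lambda\times W^{<0}$. The spaces $K(w)_i$, $i\in I_l$, have constant dimension on $Z$. They define a morphism $Z\to G/P$, which identifies $Z$ with $G\times^PY$. So $Z$ is smooth, and its normal bundle restricts on $Y$ to the cokernel $N$ of an embedding $\mathfrak g/\mathfrak p\otimes\Oscr_Y\to W/W^{\le0}\otimes\Oscr_Y$. Thus $N$ has rank $\eta(S)$ and has weight $1$ along $Y^\lambda$.

The local cohomology sheaf of $\Oscr$ along $Z$ has an increasing filtration with quotients $(\Sym^nN^\vee)^\vee\otimes\det N$, $n\ge0$. Hence it suffices to show that the $P$-modules
\[
H^j\bigl(Y,M\otimes(\Sym^nN^\vee)^\vee\otimes\det N\bigr)
\]
have no $P$-cohomology. Functions on $W^{<0}$ have non-negative $\lambda$-weights. So all $\lambda$-weights of these modules are at least $\min_\mu\mu(S)+n+\eta(S)>0$. Functions on the unipotent radical of $P$ also have non-negative weights, so the cohomology of this radical has only positive weights. Since $\lambda$ is central in the Levi factor, the $P$-cohomology is zero.
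\end{proof}

Take $M=T[x]^*\otimes T[y]$ with $x,y\in\Delta^+$. Let $S_{\rm in},S_{\rm fin}$ be the initial and final sets of the same type $g$ as $S$. By (R1) and Lemma \ref{lem:width}, every weight $\mu$ of $M$ satisfies
\begin{align*}
\mu(S)&\ge(y-\rho)(S_{\rm fin})-(x-\rho)(S_{\rm in})\\
&=y(S_{\rm fin})-x(S_{\rm in})+\sum_ig_i(d_i-g_i)>-\eta(S).
\end{align*}
Lemma \ref{lem:quant} and (R3) now give $\Ext^{>0}(\Tscr,\Tscr)=0$ and
\begin{equation}\label{eq:hom}
\Hom(T[x]_H,T[y]_H)=(T[x]^*\otimes T[y]\otimes k[W])^G.
\end{equation}

\subsection{Generation}
\begin{lemma}\label{lem:koszul}
Let $x$ be strictly dominant. Let $S\ne\emptyset$ be initial and $\sigma=1$, or final and $\sigma=-1$. Then $L[x]_H$ lies in the thick subcategory generated by the $L[y]_H$ such that either $y\preceq x$ and $y\ne x$, or $y\preceq x-\sigma\beta_J$ for some $\emptyset\ne J\subset\partial S$.
\end{lemma}
\begin{proof}
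Let $S$ be initial of type $g$. Let $\pi$ be the projection to $H$ from the product of the flag bundles of the $\Vscr_i$. Let $K_{i,a}\subset\pi^*\Vscr_i$ be the universal subbundle of corank $a$, so that $\Oscr(e_{i,a})=K_{i,a-1}/K_{i,a}$, and put $K_i=K_{i,g_i}$. The arrows and framing vectors define a section of
\[
\bigoplus_{i\to j}\mathcal Hom(K_i,\pi^*\Vscr_j/K_j)\oplus\bigoplus_j(\pi^*\Vscr_j/K_j)^{\oplus f_j}.
\]
It vanishes nowhere, since the framing generates. This bundle is filtered by the $\Oscr(\beta_\epsilon)$, $\epsilon\in\partial S$. The exact Koszul complex therefore puts $\Oscr(x-\rho)$ in the triangulated hull of the $\Oscr(x-\rho-\beta_J)$, $J\ne\emptyset$. Now apply $R\pi_*$ and use (R1) and (R2).

The final case follows by duality. Indeed, $L[x]^*=L[x^*]$ with $x^*_{i,a}=d_i-1-x_{i,d_i+1-a}$. The involution $x\mapsto x^*$ preserves $\preceq$ and exchanges the two assertions.
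\end{proof}

First assume that $Q$ is strongly connected, and let $\Cscr$ be the thick subcategory generated by $\Tscr$. Since $\Delta$ is convex and invariant, (R1) shows that $\Cscr$ contains $L[x]_H$ and $\nabla[x]_H$ for all $x\in\Delta^+$. If $Q$ is a cycle of length at least $3$, we conclude by Lemma \ref{lem:cyc} and Theorem \ref{thm:gen}.

If $Q$ is symmetric, we show that $L[x]_H\in\Cscr$ for all strictly dominant $x$. We use lexicographic induction on $(\varphi(x),\|x\|)$, with the Euclidean norm. For $x\notin\Delta$, take $S$ and $\sigma$ from Lemma \ref{lem:descent}. Since $\varphi$ is convex and invariant, each $y$ in Lemma \ref{lem:koszul} satisfies either $\varphi(y)\le\varphi(x)$ and $\|y\|<\|x\|$, or $\varphi(y)<\varphi(x)$. This completes the induction. So $\Cscr$ contains all tautological bundles, and Theorem \ref{thm:gen} applies again.

In general we use induction on the number $q$ of components. Forgetting the last component gives a morphism $\pi:H\to H'$ to the Hilbert scheme of the others. We have $\Tscr=\pi^*\Tscr'\otimes\Tscr''$, where $\Tscr'$ generates $D^b(H')$ and $\Tscr''$ is built from $\Delta_q$. Let $U\subset H'$ be an affine open set on which the $\Vscr_i$ are trivial. Then $\pi^{-1}U=U\times H''$, where $H''$ is the Hilbert scheme of the last component with framing $F$. On $\pi^{-1}U$, the bundle $\Tscr''$ is the pullback of the generator just found on $H''$.

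If $\RHom(\Tscr,\Nscr)=0$ for some $\Nscr\in D_{\operatorname{Qch}}(H)$, then $R\pi_*(\Tscr''^\vee\otimes\Nscr)=0$. Hence $\Nscr$ vanishes on every $\pi^{-1}U$. This proves Theorem \ref{thm:tilting}. \qed

\subsection{Proof of Corollary \ref{cor:sod}}\label{sec:sod}
The scalars in $G$ act on $k[W]$ with non-positive weights, and the weight zero part is $k[R]$. So \eqref{eq:hom} gives $\Hom((T_c)_H,(T_{c'})_H)=0$ for $c>c'$, and $\End((T_c)_H)=A_c$. Now use Theorem \ref{thm:tilting}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:converse}
From now on $k=\CC$. It remains to find, for each quiver which is not good, a Hilbert scheme without a tautological tilting bundle. We reduce this to a count on a toric variety. We call a Hilbert scheme \emph{thin} if its dimension vector is $(1,\dots,1)$.

\subsection{Local quivers}
Let $\langle\delta,\delta'\rangle=\sum_i\delta_i\delta_i'-\sum_{i,j}a_{ij}\delta_i\delta'_j$ be the Euler form. Let $M_1,\dots,M_n$ be pairwise non-isomorphic simple representations, of dimension vectors $\delta^1,\dots,\delta^n$. Their \emph{local quiver} $Q'$ has vertices $1,\dots,n$ and $\dim\Ext^1(M_u,M_v)$ arrows $u\to v$. For $u\ne v$ this number is $-\langle\delta^u,\delta^v\rangle$. We frame it by $f'_u=\sum_if_i\delta^u_i$.

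\begin{lemma}\label{lem:local}
If $H=H(Q,\sum_u\delta^u,f)$ has a tautological tilting bundle, then so does the thin Hilbert scheme $H'$ of $(Q',f')$.
\end{lemma}
\begin{proof}
The point $(\bigoplus_uM_u,0)\in W$ has a closed orbit and stabilizer $G'=(\CC^*)^n$. The normal space to its orbit is the space $W'$ of thin framed representations of $Q'$, cf.\ \cite{LP}. Put $X=W/\!\!/G$ and $X'=W'/\!\!/G'$. Luna's slice theorem \cite{Luna} provides an affine $X''$, \'etale over $X$ and $X'$, whose image in $X'$ contains the origin, and an isomorphism
\[
[W/G]\times_XX''\cong[W'/G']\times_{X'}X''.
\]
Under it, the bundle attached to a $G$-module corresponds to the bundle attached to its restriction to $G'$. The scheme $H$ is the semistable locus for the product of the determinants. This character restricts to one with positive exponents on $G'$, whose semistable locus is $H'$. Semistability commutes with these flat base changes, so $H\times_XX''\cong H'\times_{X'}X''$. Being tilting is preserved by flat affine base change. We obtain a tautological bundle $\Tscr'$ on $H'$ which becomes tilting over $X''$.

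Let $\CC^*$ act by scaling $W'$. It contracts $X'$ to the origin, and $H'$ is proper over $X'$. Hence an equivariant coherent sheaf on $X'$ or $H'$ which vanishes over $X''$ is zero. Apply this first to $\Ext^{>0}(\Tscr',\Tscr')$. Then apply it to the cohomology sheaves of the cone of
\[
\RHom(\Tscr',\Mscr)\otimes^L_{\End\Tscr'}\Tscr'\to\Mscr,
\]
where $\Mscr$ is the tautological generator of Theorem \ref{thm:gen}. It follows that $\Tscr'$ is tilting.
\end{proof}

\subsection{Toric obstructions}\label{sec:toric}
Let $H$ be thin. Then $\Omega=I$, and the coordinates on $W$ correspond to the edges of $\Gamma$ and the loops of $Q$. Loops will play no role. The complement of $W^s$ is the union of the coordinate subspaces defined by the sets $\partial S$, $S\ne\emptyset$. Tautological bundles are sums of line bundles $\Oscr(x)$, $x\in\ZZ^I$.

Suppose that an unframed vertex has exactly one incoming edge. The corresponding coordinate is invertible on $W^s$. So \emph{contracting} this edge changes neither $H$ nor its class of tautological bundles.

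\begin{lemma}\label{lem:toric}
Let $H$ be thin, and let $\Tscr=\bigoplus_{x\in\Bscr}\Oscr(x)$ be tilting.
\begin{enumerate}
\item We have $|\Bscr|\ge\det\Lambda$.
\item Let $N$ be minimal among the sets $\partial S$, $S\neq\emptyset$, and suppose $|N|\ge2$. Let $x=\sum_\epsilon m_\epsilon\beta_\epsilon$ with integers $m_\epsilon$ which are negative exactly for $\epsilon\in N$. Then $x$ is not a difference of two elements of $\Bscr$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are $\det\Lambda$ parking functions, hence as many cells, so $K_0(H)$ has rank $\det\Lambda$. It is spanned by the classes of the $\Oscr(y)$. Scaling $W$ makes $\End\Tscr$ a noetherian graded algebra, bounded below and with finite dimensional pieces. Its finitely generated graded projective modules satisfy Krull--Schmidt. They are thus sums of shifts of the modules $\Hom(\Tscr,\Oscr(x))$, $x\in\Bscr$, whose degree zero endomorphisms are scalars. Each $\RHom(\Tscr,\Oscr(y))$ is a perfect complex of graded modules. So the $\Oscr(x)$, $x\in\Bscr$, span $K_0(H)$.

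(2) Consider the local cohomology of $\Oscr_W$ along $W\setminus W^s$ in multidegree $m$. The \v{C}ech complex shows that it is unchanged if we invert the coordinates outside $N$. By minimality, $W\setminus W^s$ then becomes the coordinate subspace defined by $N$, which has non-zero $H^{|N|}$ in this multidegree. Hence $H^{|N|-1}(H,\Oscr(x))\ne0$.
\end{proof}

We call the vectors $\pm x$ from (2) \emph{forbidden}.

\begin{proposition}\label{prop:obs}
The thin Hilbert schemes of the following framed quivers, with any number of loops added, have no tautological tilting bundle.
\begin{enumerate}
\item There are two vertices $A,B$ with framings $a,b\ge1$. There are $m$ arrows $A\to B$ and $m'\ge1$ arrows $B\to A$, and $m>a+m'$.
\item There are three vertices $A,B,C$ with framings $t,0,1$. There are $p$ arrows $A\to B$, one arrow $B\to C$, $p$ arrows $C\to A$ and $r$ arrows $C\to B$. Here $p=\gamma t$ for an integer $\gamma\ge1$, we have $r\ge1$ or $\gamma\ge3$, and $t$ is sufficiently large in terms of $\gamma$.
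\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Bscr$ be as in Lemma \ref{lem:toric}. In both cases the set $\partial I$ of framing edges is minimal. As the quiver is strongly connected, every $x$ with $x(I)=0$ is a non-negative integral combination of weights of arrows. So every $x$ with $x(I)\le-|\partial I|$ is forbidden. Therefore $\Bscr$ is the union of at most $|\partial I|$ \emph{slices}, on each of which $x(I)$ is constant.

Below, the exponent of a group of parallel edges means the sum of their $m_\epsilon$. Edges which are not mentioned get exponent zero.

(1) The set $\partial\{A\}$ is minimal, and $j(e_B-e_A)$ is forbidden for $j\ge a+m'$. To see this, give the framing at $A$, the framing at $B$ and the arrows $B\to A$ the exponents $-a$, $a$ and $a-j$. So a slice has at most $a+m'$ elements, and
\[
|\Bscr|\le(a+b)(a+m')<ab+am+bm'=\det\Lambda ,
\]
a contradiction.

(2) Here $\det\Lambda=2tp+p^2+r(t+p)$, and there are at most $t+1$ slices. The set $\partial\{C\}$ is minimal, and $j(e_B-e_C)$ is forbidden for $j\ge2$. For this, give the framings at $C$ and $A$ the exponents $-1$ and $1$, and give $A\to B$ and $B\to C$ the exponents $1$ and $1-j$. So a slice has at most two elements with given $x_A$. It remains to bound the number of values of $x_A$ on a slice. Let $x(I)=0$.

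Suppose $r\ge1$. Then $\partial\{B,C\}$ is minimal, and $x$ is forbidden if $x_A\ge p+1$. Indeed, give the framings at $C$ and $A$ the exponents $-1$ and $1$, and give $A\to B$ the exponent $1-x_A$. The remainder is a multiple of $e_B-e_C$, which is supplied by $B\to C$ or $C\to B$. Thus $|\Bscr|\le2(t+1)(p+1)$. For large $t$ this is less than $2tp+p^2$.

Suppose $r=0$. Then $\partial\{B\}$ and $\partial\{A\}$ are minimal, and $x$ is forbidden in the following two cases.
\begin{itemize}
\item If $x_B\le-p$ and $x_A\ge p$. Give $A\to B$, $B\to C$ and $C\to A$ the exponents $-p$, $-x_B-p$ and $x_A-p$.
\item If $x_A\le-t-p$ and $x_C\ge t+p$. Give the framings at $A$ and $C$ the exponents $-t$ and $t$. Give $C\to A$, $A\to B$ and $B\to C$ the exponents $-p$, $-x_A-t-p$ and $x_C-t-p$.
\end{itemize}
Let $x_A\ge t+2p$. If $x_C\le-t-p$, the second case applies to $-x$. Otherwise $x_B\le-p$ and the first case applies to $x$. Thus $|\Bscr|\le2(t+1)(t+2p)$. For $\gamma\ge3$ we have $2+4\gamma<2\gamma+\gamma^2$, so this too is less than $2tp+p^2$ for large $t$.
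\end{proof}

\subsection{End of the proof}
We may take $d$ supported on one component. So assume that $Q$ is strongly connected, and neither symmetric nor an oriented cycle. It then has more arrows than vertices. By a theorem of Le Bruyn and Procesi \cite{LP}, a vector $\delta$ with positive integral entries is the dimension vector of a simple representation of such a quiver if and only if
\begin{equation}\label{eq:simple}
\langle\delta,1_i\rangle\le0,\qquad\langle1_i,\delta\rangle\le0\qquad\text{for all }i.
\end{equation}

Call an arrow a \emph{link} if it is the only arrow leaving its tail and the only arrow entering its head. The links partition $I$ into directed paths, possibly of length zero, which we call \emph{chains}. Contracting the chains yields a quiver $\bar Q$. It is strongly connected, has more arrows than vertices, and has no links.

We regard dimension vectors of $\bar Q$ as dimension vectors of $Q$ which are constant on chains. This preserves the Euler form. Let $\delta$ be such a vector, and let $i$ lie in the chain $z$. Then $\langle\delta,1_i\rangle$ equals $\langle\delta,1_z\rangle$ if $i$ is the first vertex of $z$, and is zero otherwise. The same holds for $\langle1_i,\delta\rangle$ and the last vertex. In particular, \eqref{eq:simple} may be checked on $\bar Q$.

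\subsubsection*{Case 1: $\bar Q$ is not symmetric}
We first find a positive real $\delta$ for which all the inequalities \eqref{eq:simple} on $\bar Q$ are strict. Draw a red step from $z$ to $y$ if $y\to z$ is the only arrow entering $z$. Draw a blue step from $z$ to $y$ if $z\to y$ is the only arrow leaving $z$. As there are no links, consecutive steps have the same colour. A cycle of steps would thus be an oriented cycle which no other arrow enters, or which no other arrow leaves. By strong connectivity it would be all of $\bar Q$, which is impossible. So there is a function $h$ on the vertices which increases along all steps, and $\delta=1+\varepsilon h$ works for small $\varepsilon>0$.

The vectors $\delta$ with this property form a non-empty open cone, and $\langle\delta,\delta'\rangle<0$ for any two of them. The Euler form is not symmetric, so the cone contains integral points with $\langle\delta,\delta'\rangle<\langle\delta',\delta\rangle<0$. Take any $f\ne0$, and simple representations $A$ and $B$ of dimension vectors $\delta$ and $n\delta'$. In their local quiver we have $b,m'\ge1$ and $m-m'\ge n$, while $a\ge1$ does not depend on $n$. For $n>a$ we conclude by Proposition \ref{prop:obs}(1) and Lemma \ref{lem:local}.

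\subsubsection*{Case 2: $\bar Q$ is symmetric}
Then $Q\ne\bar Q$, so there is a chain $z=(i_1\to\dots\to i_\ell)$ with $\ell\ge2$. Put $f=1_{i_\ell}$. Below we choose a positive dimension vector $\delta$ of $\bar Q$ satisfying \eqref{eq:simple}, with $\delta_z=1$. Put $\gamma=-\langle\delta,1_z\rangle=-\langle1_z,\delta\rangle$.

Consider the local quiver of a simple representation $A$ of dimension vector $t\delta$ and the one-dimensional representations at $i_1,\dots,i_\ell$. Apart from loops at $A$, it consists of the chain $z$, of $\gamma t$ arrows $A\to i_1$, of $\gamma t$ arrows $i_\ell\to A$, and of one arrow $i_\ell\to i_1$ for each loop of $\bar Q$ at $z$. The framing is $t$ at $A$, $1$ at $i_\ell$ and $0$ elsewhere. Contract $i_1,\dots,i_{\ell-1}$ to a vertex $B$ and put $C=i_\ell$. This gives a quiver of the shape in Proposition \ref{prop:obs}(2).

Write $\deg$ for the number of arrows entering a vertex of $\bar Q$. If $z$ has a loop, take $\delta=(1,\dots,1)$. Then $r\ge1$, and $\gamma=\deg z-1\ge1$ because $\bar Q$ is not the one-loop quiver.

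If $z$ has no loop, choose a neighbour $w$, joined to $z$ by $\mu\ge1$ arrows in each direction. Let $\delta$ be $1$ away from $w$, and choose $\delta_w$ by the first applicable rule below. In each case \eqref{eq:simple} holds.
\begin{itemize}
\item If $w$ has a loop, take $\delta_w=4$. Then $\gamma\ge3$.
\item If $\mu\ge2$, take $\delta_w=2$. Again $\gamma\ge3$.
\item Otherwise take $\delta_w=\deg w$. Then $\gamma=\deg w+\deg z-2\ge1$, because $\bar Q$ is not a $2$-cycle, and $\langle\delta,1_w\rangle=\langle1_w,\delta\rangle=0$. Add to our simple representations the one-dimensional ones at the vertices of the chain $w$. The new vertices of the local quiver are unframed and are not joined to $A$. They lie on a single path from $i_\ell$ to $i_1$. Contracting them onto $C$ gives the same shape as before, now with $r=1$.
\end{itemize}
In all cases Proposition \ref{prop:obs}(2) applies for large $t$, and Lemma \ref{lem:local} finishes the proof. \qed

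\begin{remark}
If $Q$ is strongly connected and not symmetric, and every vertex has a loop, then $\bar Q=Q$. Case 1 then shows that for \emph{every} framing $f\neq0$, some $H(Q,d,f)$ has no tautological tilting bundle.
\end{remark}

\begin{remark}\label{rem:example}
Take $a=b=m'=1$ and $m=3$ in Proposition \ref{prop:obs}(1). Then $H$ is the blow-up of $\mathbb P^1\times\mathbb A^3$ in a point, and it has no tautological tilting bundle. Let $D$ be the exceptional divisor and $\Oscr(1)$ the pullback of the hyperplane bundle on $\mathbb P^1$. By Orlov's blow-up formula, the sequence
\[
\Oscr(1),\ \Oscr,\ \Oscr(D),\ \Oscr(2D),\ \Oscr(3D)
\]
generates $D^b(H)$. Pushing forward to $\mathbb P^1\times\mathbb A^3$ shows that $\Ext^{\ge2}$ vanishes between its terms, and that $\Ext^1$ can be non-zero only from a later term to an earlier one. Successive universal extensions, as in \cite{HP}, therefore produce a tilting bundle on $H$.
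\end{remark}

\end{document}
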